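\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Landau asymptotics of small time-periodic exterior
Navier-Stokes flows by a comparison argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang, Miura and Tsai that a
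small time-periodic Navier-Stokes flow outside a ball in $\R^3$
differs from one fixed Landau solution by $O(|x|^{-\al})$, $1<\al<2$,
at all times. The hypotheses and conclusions are unchanged. We show
that the modulus of the difference satisfies a scalar integral
inequality, and then that its excess over the claimed bound vanishes,
by one estimate in weak $L^3$. No fixed point argument is used, and no
pointwise decay of the flow has to be proved first.
\end{abstract}

\section{Introduction}

Let $R>0$ and $\Om=\{x\in\R^3:|x|>R\}$. We study a velocity $u$ and a
pressure $p$ which are periodic in time and solve
\begin{equation}\label{NS}
\pd_tu-\Delta u+\nb\cdot(u\ot u)+\nb p=f,\quad \div u=0
\qquad\text{in }\R\times\Om.
\end{equation}
Here $f=f_0+\nb\cdot F$ with $(\nb\cdot F)_j=\pd_iF_{ij}$, and
repeated indices are summed. Nothing is prescribed on $\pd\Om$. The
first equation is the momentum balance
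\begin{equation}\label{balance}
\pd_tu_j+\pd_iT_{ij}=f_{0j},\qquad
T_{ij}=T_{ij}(u,p,F)=p\de_{ij}+u_iu_j-\pd_iu_j-\pd_ju_i-F_{ij}.
\end{equation}

The behavior of $u$ for large $|x|$ was first understood for steady
flows. Finn \cite{Finn} constructed small solutions of order
$|x|^{-1}$, Nazarov and Pileckas \cite{NP} found that their leading
term is homogeneous, and Korolev and \v Sver\'ak \cite{KS} identified
it as a \emph{Landau solution}.

The Landau solution with parameter $b\in\R^3$ is a pair $(U^b,P^b)$
satisfying
\begin{equation}\label{Landau}
\pd_iT_{ij}(U^b,P^b,0)=b_j\de_0,\quad \div U^b=0
\qquad\text{in }\mathcal D'(\R^3),
\end{equation}
see \cite{Landau,CK}. It is zero if $b=0$. Otherwise, with $n=x/|x|$,
$\hat b=b/|b|$ and $c=n\cdot\hat b$,
\[
U^b=\frac2{|x|}\Big(\frac{Ac-1}{(A-c)^2}\,n+\frac{\hat b}{A-c}\Big),
\qquad P^b=\frac{4(Ac-1)}{|x|^2(A-c)^2},
\]
where $A>1$ solves
$|b|=16\pi\big(A+\frac12A^2\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}\big)$.
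The right side decreases in $A$ and is asymptotic to $16\pi/A$ as
$A\to\infty$. Hence
\begin{equation}\label{Landau-est}
|x|\,|U^b|+|x|^2(|\nb U^b|+|P^b|)\le C|b|,\qquad(|b|\le1).
\end{equation}

Small periodic exterior flows were constructed by Yamazaki \cite{Y} in
the weak Lebesgue space $L^{3,\infty}$, and by Galdi and Sohr
\cite{GS} with the decay $|x|^{-1}$. Kang, Miura and Tsai \cite{KMT}
discovered that their leading term is still a Landau solution, and
that it does not oscillate. Our purpose is to give a simpler proof of
this result, \cite[Theorem 1.2]{KMT}. We do not revisit the
accompanying theorems of \cite{KMT} on existence and on large time
behavior.

\begin{theorem}[Spatial asymptotics; Kang, Miura and Tsai]\label{main}
Given $T,R>0$ and $1<\al<2$, one can find $\e_1,C>0$ with the
following property. Let $(u,p)$ be a $T$-periodic solution of
\eqref{NS} such that, for some $\e\le\e_1$ and all $t$,
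\begin{gather}
\norm{u(t)}_{L^{3,\infty}(\Om)}\le\e,\qquad
|x|^{2+\al}|f_0|+|x|^{1+\al}|F|\le\e\quad\text{in }\Om,\label{H1}\\
|u|+|\nb u|+|p|\le\e\quad\text{in }\cA:=\{R<|x|<R+1\}.\label{H2}
\end{gather}
Then the mean net force
\begin{equation}\label{b}
b_j=\lim_{\rho\to\infty}\frac1T\int_0^T\!\!\int_{|x|=\rho}
T_{ij}n_i\,dS\,dt
\end{equation}
exists, and in $\R\times\Om$ we have
\begin{equation}\label{concl}
|u(t,x)-U^b(x)|\le C\e|x|^{-\al},\qquad |u(t,x)|\le C\e|x|^{-1}.
\end{equation}
\end{theorem}

{\it Comments for Theorem \ref{main}:}

\begin{enumerate}
\item The proof applies to distributional solutions. For these the
flux in \eqref{b} is read as a distribution in $\rho$, which turns out
to be a continuous function, and inequalities hold almost everywhere.
It follows that \eqref{concl} holds for every $t$ if $u$ is weakly
continuous in time, and at every point if $u$ is continuous.

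\item The difficulty is that \eqref{H1} gives no pointwise control of
$u$. The weighted supremum to be estimated is thus not known to be
finite, let alone small. The proof in \cite{KMT} extends $u$ to a
solenoidal field on $\R^3$ and rebuilds it twice by contraction: first
with decay $|x|^{-1}$, then as an $O(|x|^{-\al})$ perturbation of a
regularized Landau solution. Each time the new flow is identified with
the given one by uniqueness in $L^\infty(\R;L^{3,\infty})$.
Reconstruction and uniqueness are also the method of \cite{KS}, and of
Hishida \cite{H} for a moving obstacle. Recently Aoyama \cite{A},
following Decaster and Iftimie \cite{DI}, treated forces of critical
decay. There the flow and its profile are constructed by contraction
and compared through an intermediate steady flow.

\item We estimate instead the \emph{excess}
$(|u-U^b|-C\e|x|^{-\al})_+$. Its weak $L^3$ norm is finite by
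hypothesis, and after a cut-off we show that this norm is at most half
of itself (Lemma \ref{comp}). This replaces both contractions and both
appeals to uniqueness, and the decay $|x|^{-1}$ becomes a corollary.
As no nonlinear problem is solved, $u$ and $U^b$ need no solenoidal
extensions, and we just cut off their difference. The dyadic
decomposition of forces in \cite[Lemma 2.6]{KMT} is replaced by the
kernel inequality \eqref{diff}. Beyond textbook analysis we quote only
Landau's formulas and the classical bound \eqref{Oseen} for the Oseen
tensor.

\item The individual tools are known. The matching of net forces and
the use of \eqref{Riesz} come from \cite{KS}, and the use of the
time-integrated Oseen tensor from \cite{KMT}. Lemma \ref{conv} (ii) is
Meyer's estimate \cite{M}; see also \cite{Y}. Domination of the
Navier-Stokes equations by a scalar equation with the kernel $K$ below
is developed by Lemari\'e-Rieusset \cite{LR}. Showing that a positive
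part vanishes is the usual way to prove a weak maximum principle, and
was used for integral equations by Chen, Li and Ou \cite{CLO}. For the
fast decay produced by forces of zero time mean, see \cite{EK} and
\cite[Lemma 3.1]{A}.
\end{enumerate}

Section \ref{S2} contains the linear estimates and section \ref{S3}
the comparison principle. Theorem \ref{main} is deduced in section
\ref{S4}.

\medskip
{\it Notation}.\quad Constants, including those implicit in $\lec$,
depend only on $T,R,\al$. We put $\bka x=(1+|x|^2)^{1/2}$ and
$a_+=\max(a,0)$. The symbol $*$ stands for convolution in
$(t,x)\in\R\times\R^3$. A function of $x$ alone is regarded as
constant in $t$.

\section{Preliminaries}\label{S2}

We estimate a positive kernel in \S\ref{S21}, and use it in
\S\ref{S22} to dominate solutions of the Stokes system.

\subsection{Convolution estimates}\label{S21}

For $1<q<\infty$ we give $L^{q,\infty}(\R^3)$ its standard equivalent
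norm $\sup_E|E|^{1/q-1}\int_E|\phi|$, where $0<|E|<\infty$. Let
$\X^q$ consist of the measurable functions on $\R\times\R^3$ with
\[
\norm\phi_{\X^q}:=\operatorname*{ess\,sup}_{t\in\R}
\norm{\phi(t)}_{L^{q,\infty}}<\infty .
\]
Then $|x|^{-1}\in\X^3$, and H\"older's inequality reads
$\norm{\phi\psi}_{\X^{3/2}}\lec\norm\phi_{\X^3}\norm\psi_{\X^3}$. By
scaling and rotation,
\begin{align}
\int_0^\infty(|x|+\sqrt s)^{-2-k}\,ds&=C_k|x|^{-k},&&(k>0),
\label{time}\\
\int_{\R^3}|x-y|^{-k}|y|^{-l}\,dy&=C_{k,l}|x|^{3-k-l},&&(k,l<3<k+l).
\label{Riesz}
\end{align}
Define $K(t,x)=(|x|+\sqrt t)^{-4}$ for $t>0$, and $K=0$ for $t\le0$.

\begin{lemma}\label{conv}
(i) $K*|x|^{-1-\al}=C|x|^{-\al}$ for $0<\al<2$.

(ii) $\norm{K*\phi}_{\X^3}\lec\norm\phi_{\X^{3/2}}$.
\end{lemma}

\begin{proof}
Part (i) is \eqref{time} followed by \eqref{Riesz}, both with $k=2$.

For (ii), let $\phi\ge0$ have norm one, fix $t$, and put
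$\phi_s(x)=\int K(s,y)\phi(t-s,x-y)\,dy$. Integrating first in $x$
gives
$\int_E\phi_s\le\norm{K(s)}_{L^1}|E|^{1/3}\lec s^{-1/2}|E|^{1/3}$.
Slicing $K(s)$ into its level sets gives
\[
\phi_s(x)\le\int_0^\infty|\{K(s,\cdot)>\lambda\}|^{1/3}d\lambda
\lec\int_0^{s^{-2}}\lambda^{-1/4}d\lambda\lec s^{-3/2}.
\]
Therefore
\[
\int_E(K*\phi)(t,x)\,dx\lec\int_0^\infty
\min\big(s^{-1/2}|E|^{1/3},\,s^{-3/2}|E|\big)\,ds=4|E|^{2/3}.\qedhere
\]
\end{proof}

\subsection{Stokes system}\label{S22}

Let $\Gamma$ be the heat kernel. The Oseen tensor is
$S_{ij}=\Gamma\de_{ij}+\pd_i\pd_j(-\Delta)^{-1}\Gamma$ for $t>0$, and
$S=0$ for $t\le0$. Its $j$-th column is solenoidal and differs from
$\Gamma e_j$ by a gradient. By \cite{S},
\begin{equation}\label{Oseen}
|\nb^l\pd_t^kS(t,x)|\le C_{k,l}(|x|+\sqrt t)^{-3-l-2k},
\qquad(t>0;\ k,l\ge0).
\end{equation}

\begin{lemma}\label{Stokes}
Let $1<\al<2$, and let $v\in\X^3$ and a distribution $\pi$ solve
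\begin{equation}\label{St}
\pd_tv-\Delta v+\nb\pi=g+\nb\cdot G,\quad\div v=h
\qquad\text{in }\R\times\R^3,
\end{equation}
where $G\in\X^{3/2}$ and $|g|+|h|\le\e\bka x^{-2-\al}$. If
$m(t)=\int g(t,x)\,dx$ satisfies
\begin{equation}\label{impulse}
\Big|\int_{t_1}^{t_2}m(t)\,dt\Big|\le\e\qquad\text{for all }t_1<t_2,
\end{equation}
then $|v|\lec\e|x|^{-\al}+K*|G|$ in $\R\times\Om$.
\end{lemma}

\begin{proof}
We first check the usual representation $v=V$, where
\begin{equation}\label{rep}
V_i=S_{ij}*g_j+\pd_kS_{ij}*G_{kj}+H_i,\qquad
H(t,x)=\int\frac{x-y}{4\pi|x-y|^3}\,h(t,y)\,dy .
\end{equation}
By \eqref{Oseen} and \eqref{time}, $|S|*|g|$ is dominated by the
Newtonian potential of the radial integrable function
$C\e\bka x^{-2-\al}$. To $H$ we apply \eqref{Riesz} with $k=2$ and
$l=2$ or $1+\al$. Thus
\begin{equation}\label{rough}
|S|*|g|\lec\e|x|^{-1},\quad |\nb S|*|G|\lec K*|G|,\quad
|H|\lec\e\min(|x|^{-1},|x|^{-\al}).
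\end{equation}
By Lemma \ref{conv} (ii) these majorants lie in $\X^3$. So
$V\in\X^3$, and Fubini's theorem and the properties of $S$ give
$\div V=h$ and $(\pd_t-\Delta)\curl V=\curl(g+\nb\cdot G)$ in
distributions. Let $z$ be a space-time mollification of $v-V$. Then
$z$ and its derivatives are bounded and lie in $\X^3$, and
\[
\div z=0,\qquad(\pd_t-\Delta)\curl z=0\qquad\text{in }\R\times\R^3.
\]
Since $L^{3,\infty}$ contains no nonzero constant, Liouville's theorem
for the heat equation gives $\curl z=0$, and the one for harmonic
functions then gives $z=0$. Hence $v=V$.

By \eqref{rough} it remains to show that $|S*g|\lec\e|x|^{-\al}$ for
$|x|>R$. Write
\begin{equation}\label{split}
\begin{split}
(S*g)(t,x)={}&\int_0^\infty S(s,x)\,m(t-s)\,ds\\
&+\int_{\R^3}\int_0^\infty[S(s,x-y)-S(s,x)]\,g(t-s,y)\,ds\,dy .
\end{split}
\end{equation}
In the first term we integrate by parts, using the primitive
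$s\mapsto\int_{t-s}^tm$. It vanishes at $s=0$ and is bounded by $\e$,
so this term is at most
$\e\int_0^\infty|\pd_sS(s,x)|\,ds\lec\e|x|^{-3}\lec\e|x|^{-\al}$.

For the second term, \eqref{Oseen} and \eqref{time} yield
\begin{equation}\label{diff}
\int_0^\infty|S(s,x-y)-S(s,x)|\,ds\lec\frac{|y|}{|x|\,|x-y|}.
\end{equation}
Indeed, for $|y|\le|x|/2$ the mean value theorem bounds the left side
by $C|y||x|^{-2}$. For $|y|>|x|/2$ it is at most
$C(|x-y|^{-1}+|x|^{-1})$, and $|x|+|x-y|\le5|y|$. Since $1<\al<2$,
\eqref{Riesz} now bounds the second term by
\[
C\e|x|^{-1}\int|x-y|^{-1}|y|^{-1-\al}\,dy\lec\e|x|^{-\al}.\qedhere
\]
\end{proof}

{\it Remark.}\quad The first term of \eqref{split} need not vanish when
$m$ is periodic with mean zero. It is left out in the proof of Lemma
2.7 (iii) in the May 2011 version of \cite{KMT}, and the integration
by parts above supplies the missing bound.

\section{A comparison principle}\label{S3}

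In this section we pass from smallness in weak $L^3$ to a pointwise
bound. This is the only nonlinear step.

\begin{lemma}[Comparison]\label{comp}
Let $1\le\al<2$. Let $w\ge0$ vanish for $|x|\le R$, and suppose that
$\norm w_{\X^3}\le\de$ and
\begin{equation}\label{ineq}
w\le\de|x|^{-\al}+K*\big[(w+\de|x|^{-1})\,w\big].
\end{equation}
If $\de$ is small enough, depending only on $R$ and $\al$, then
$w\le2\de|x|^{-\al}$.
\end{lemma}

\begin{proof}
Split $w=w_0+w_1$ into its truncation and its excess,
\[
w_0=\min(w,\,2\de|x|^{-\al}),\qquad w_1=(w-2\de|x|^{-\al})_+ .
\]
With $a=w+w_0+\de|x|^{-1}$ we have $\norm a_{\X^3}\lec\de$ and
\[
(w+\de|x|^{-1})\,w=(w_0+\de|x|^{-1})\,w_0+a\,w_1 .
\]
The first term on the right is at most $C\de^2|x|^{-1-\al}$, because
$w_0=0$ for $|x|\le R$ and $\al\ge1$. By Lemma \ref{conv} (i), its
convolution with $K$ is at most $\de|x|^{-\al}$ for small $\de$. So
\eqref{ineq} gives $w-2\de|x|^{-\al}\le K*(aw_1)$. The right side is
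nonnegative, and therefore
\[
0\le w_1\le K*(aw_1).
\]
By Lemma \ref{conv} (ii) and H\"older's inequality,
\[
\norm{w_1}_{\X^3}\le C\de\norm{w_1}_{\X^3}\le\tfrac12\norm{w_1}_{\X^3}
\]
for small $\de$. This norm is finite since $w_1\le w$. Hence $w_1=0$.
\end{proof}

\section{Spatial asymptotics}\label{S4}

We now prove Theorem \ref{main}, taking $\e_1\le1$. Fix a smooth
function $\zeta:\R^3\to[0,1]$ equal to $0$ in a neighborhood of
$\{|x|\le R\}$ and to $1$ in a neighborhood of $\{|x|\ge R+1\}$.

\medskip
{\bf The net force}. By \eqref{H1} and \eqref{H2}, the vector
\begin{equation}\label{beta}
\beta_j(t)=\int(\zeta f_{0j}+T_{ij}\pd_i\zeta)\,dx
\end{equation}
satisfies $|\beta|\lec\e$. It is $T$-periodic, even if $f_0$ and $F$
are not separately so. Indeed, $f$ is periodic by \eqref{NS}, and
since $\al>1$ the contribution of $f_0$ and $F$ to \eqref{beta} is
$\lim_{\rho\to\infty}\bka{f_j(t),\zeta\chi(\cdot/\rho)}$, where
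$\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin.

Let a bar denote the average over $(0,T)$. Averaging \eqref{balance}
removes $\pd_tu$, so that
\[
\pd_i(\zeta\bar T_{ij})=\zeta\bar f_{0j}+\bar T_{ij}\pd_i\zeta
\in L^1(\R^3).
\]
By the divergence theorem, for $\rho>R+1$ the averaged flux in
\eqref{b} is the integral of this function over $|x|<\rho$. Hence the
limit exists, $b=\bar\beta$, and $|b|\lec\e$. For small $\e_1$ we may
thus use \eqref{Landau-est}. Put $T^b_{ij}=T_{ij}(U^b,P^b,0)$. Testing
\eqref{Landau} with $1-\zeta$ gives
\begin{equation}\label{same}
\int T^b_{ij}\pd_i\zeta\,dx=b_j .
\end{equation}

\medskip
{\bf The equation of the difference}. Let $d=u-U^b$, $v=\zeta d$ and
$\Sigma_{ij}=T_{ij}-T^b_{ij}$. Then $\norm v_{\X^3}\lec\e$. Subtract
\eqref{Landau} from \eqref{balance} and multiply by $\zeta$. In
$\R\times\R^3$ this gives
\[
\pd_tv_j+\pd_i(\zeta\Sigma_{ij})=g_j:=\zeta f_{0j}+\Sigma_{ij}\pd_i\zeta,
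\qquad\div v=h:=d\cdot\nb\zeta .
\]
By the product rule,
$\zeta\Sigma_{ij}=\zeta(p-P^b)\de_{ij}-\pd_iv_j-\pd_jv_i-G_{ij}$, where
\[
G=\zeta\,(F-u\ot u+U^b\ot U^b)-d\ot\nb\zeta-\nb\zeta\ot d .
\]
So $v$ solves \eqref{St} with $\pi=\zeta(p-P^b)-h$.

The functions $g,h,G$ vanish for $|x|\le R$, and are $O(\e)$ in $\cA$
by \eqref{Landau-est}, \eqref{H1} and \eqref{H2}. For $|x|\ge R+1$ we
have $g=f_0$, $h=0$ and $G=F-v\ot v-v\ot U^b-U^b\ot v$. Consequently
$G\in\X^{3/2}$ and
\begin{equation}\label{data}
|g|+|h|\lec\e\bka x^{-2-\al},\qquad
|G|\lec\e|x|^{-1-\al}+(|v|+\e|x|^{-1})|v| .
\end{equation}
By \eqref{beta} and \eqref{same}, $m(t)=\int g\,dx=\beta(t)-b$. This
function is $O(\e)$ and $T$-periodic with mean zero. Its integral over
any interval is therefore $O(\e)$, which is \eqref{impulse} with $C\e$
in place of $\e$.

\medskip
{\bf Conclusion}. By Lemma \ref{Stokes}, \eqref{data} and Lemma
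\ref{conv} (i), there is $C_1\ge1$ such that $\norm v_{\X^3}\le C_1\e$
and
\[
|v|\le C_1\e|x|^{-\al}+C_1K*\big[(|v|+\e|x|^{-1})|v|\big].
\]
For $|x|\le R$ this inequality is trivial, as $v=0$ there. If $\e_1$
is small, Lemma \ref{comp} applies with $w=C_1|v|$ and $\de=C_1^2\e$,
and gives $|v|\le2C_1\e|x|^{-\al}$. Since $d=v$ for $|x|\ge R+1$ and
$|d|\lec\e$ in $\cA$, the first bound in \eqref{concl} follows. Adding
$|U^b|\lec\e|x|^{-1}$ gives the second. \qed

\medskip
{\it Remarks.}\quad (i) Periodicity served only to choose $b$ and to
verify \eqref{impulse}. Hence \eqref{concl} holds for any solution on
$\R\times\Om$ satisfying \eqref{H1}--\eqref{H2} with small $\e$, and
any vector $b$ such that $|\int_{t_1}^{t_2}(\beta-b)\,dt|\lec\e$ for
all $t_1<t_2$.

(ii) With no condition on $\beta$, take $b=0$, use only \eqref{rep}
and \eqref{rough}, and apply Lemma \ref{comp} with exponent $1$. This
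gives $|u|\lec\e|x|^{-1}$ without periodicity, which is
\cite[Lemma 3.1]{KMT}.

\end{document}
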